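\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Translated components of large order]
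{Translated components of large order are combinatorially determined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an absolute constant $N$ such that, for every complex line arrangement, the intersection lattice determines all the positive dimensional components of the first characteristic variety whose order of translation is at least $N$. These components, and the finite groups $T(f)$ introduced by A. Dimca to parametrize them, are described by an explicit combinatorial structure, a multinet with some lines missing.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Consider an arrangement $\A$ of lines in $\PP^2$, its complement $M$, and the character torus $\T(M)=\Hom(H_1(M),\C^*)\subset(\C^*)^{\A}$. The first characteristic variety $\V_1(M)$ is the set of characters $\rho$ with $H^1(M,\LL_\rho)\ne0$. By D. Arapura \cite{A}, see also \cite{ACM}, each of its positive dimensional components has the form
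$$W=\rho\cdot f^*(\T(S)),$$
where $f:M\to S=\PP^1\setminus B$ is surjective with connected generic fiber and $\rho$ is a torsion character. We call the order of $\rho$ modulo $f^*(\T(S))$ the {\it order} of $W$.

The components of order one are read off from the intersection lattice: they correspond to the multinets of M. Falk and S. Yuzvinsky \cite{FY}. A. Suciu \cite{S1} found a component of order two, and D. Cohen \cite{C} found components of every order. A. Dimca \cite{D1} showed that the translates attached to a given $f$ are parametrized by the characters of a finite group $T(f)$. His main theorem, put in final form in \cite{D2}, computes $T(f)$ from the multiple fibers of $f$.

The multiple fibers are made of curves which do {\it not} belong to $\A$, so this computation needs the equations of the lines. Whether the translated components are combinatorially determined is Question 6.1 in \cite{S1}; see also the introduction of \cite{S2} and, for a recent discussion, \cite{S3}. G. Denham and A. Suciu \cite{DS} produce such components by deleting a multiple line from a multinet. Their construction uses the lattice of the larger arrangement, and it is not clear that the deleted line can be put back in another realization of the lattice of $\A$. Our {\it main result} answers the question for positive dimensional components of all but finitely many orders.

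\begin{thm} \label{main}
There is an integer $N$ with the following property. Let $\A$ and $\A'$ be complex line arrangements, with complements $M$ and $M'$. Any isomorphism of their intersection lattices induces an isomorphism $\T(M)\to\T(M')$ which maps the positive dimensional components of $\V_1(M)$ of order at least $N$ bijectively onto those of $\V_1(M')$.
\end{thm}

The constant does not depend on the number of lines, and nothing is assumed about the multiple points. The theorem is a consequence of two more precise statements about the {\it truncated $m$-multinets} of Definition \ref{trunc}, a notion involving only the lattice.

\medskip

\noindent (A) For every $m\ge2$, a truncated $m$-multinet gives a map $f:M\to\C^*$ with a fiber of multiplicity divisible by $m$, and $m-1$ explicit translated components, see Theorem \ref{suff}.

\medskip

\noindent (B) If $f:M\to S$ has a fiber of multiplicity $m\ge N_0$, where $N_0$ is an absolute constant, then $S=\C^*$, $T(f)=\Z/m\Z$, and $f$ comes from a truncated $m$-multinet, see Theorem \ref{nec}.

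\medskip

We do not obtain a numerical value for $N$, because one step is a compactness argument. The components of order less than $N$ and the isolated points of $\V_1(M)$ are not settled here.

In section 2 we show that a fiber of high multiplicity consists of lines. The idea of studying such pencils through inflection points comes from J. V. Pereira and S. Yuzvinsky \cite{PY}, \cite{Y}. In section 3 we prove a family of Wronskian inequalities along a line of such a fiber. They show that the missing lines form a small part of the fiber, unless one of them has few base points. That case is treated in section 4 by incidence bounds, following a method of G. Elekes \cite{E1}, \cite{E2}.

In section 5 we prove that the dual graphs of the fibers of all multinets satisfy a uniform isoperimetric inequality. The Hermitian normalization used there is in the spirit of \cite{DSW} and \cite{BP}. The last section combines these facts to recover the missing part of the fiber in any realization of the lattice, and ends with examples.

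\section{On pencils with two completely reducible fibers} \label{sec:two}

We use the same letter for a form and for its divisor. In sections 2--5, $\CC$ is a pencil of plane curves of degree $d\ge2$ with irreducible generic member, spanned by two products of linear forms $P$ and $Q$. We set $f=P/Q$ and denote by $\X$ the base locus. As in \cite{Y}, a fiber of $\CC$ is {\it special} if all its components of multiplicity one are lines. We assume that $F=P-Q$ is special. For $t\in\C^*$, let $G_t$ be the reduced union of the non-linear components of $P-tQ$.

For $p\in\X$, let $P_p$ and $Q_p$ be the products of the factors of $P$ and $Q$ vanishing at $p$. Write
$$f=f_pu_p,\qquad f_p=P_p/Q_p,$$
and let $\kappa_p$ be the order at $p$ of $u_p-u_p(p)$.

\begin{lem} \label{flat}
All the fibers of $\CC$ have the same multiplicity $n_p$ at $p\in\X$, and for any finite set $J\subset\C^*$ one has
$$\kappa_p\ge\sum_{t\in J}(n_p-\mult_pG_t).$$
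\end{lem}

\proof
Take affine coordinates centered at $p$, and set $\theta=x\partial_x+y\partial_y$. With $a=\mult_pP-\mult_pQ$, we have
\begin{equation} \label{delta}
\Delta:=Q\,\theta P-P\,\theta Q=PQ\,(a+\theta\log u_p).
\end{equation}
We also have $\Delta=Q\,\theta F_t-F_t\,\theta Q$ for $F_t=P-tQ$. Since $\theta$ fixes the linear forms vanishing at $p$, the polynomial $F_t/G_t$ divides $\Delta$ in the local ring at $p$. Distinct fibers are coprime, so $\prod_{t\in J}F_t/G_t$ divides $a+\theta\log u_p$.

As $F$ is special, $F/G_1$ vanishes at $p$. Hence $a=0$. The forms $P_p,Q_p$ are coprime and of equal degree $n_p$, so all fibers have multiplicity $n_p$. Finally, $\theta\log u_p$ has order $\kappa_p$.
\endproof

The generic member being irreducible, we have $n_p<d$. Let $X$ be the blow-up of $\PP^2$ along $\X$. The strict transforms $\tilde P,\tilde Q$ are disjoint and linearly equivalent. So $f$ lifts to a morphism $X\to\PP^1$, whose fibers are connected and are the strict transforms of the fibers of $\CC$. For plane divisors $D,D'$ we set
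\begin{equation} \label{ip}
\ip{D}{D'}=\tilde D\cdot\tilde D'=\deg D\deg D'-\sum_{p\in\X}\mult_pD\,\mult_pD'.
\end{equation}

\begin{prop} \label{lines}
If every non-linear component of $F$ has multiplicity at least $5$, then $F$ is a union of lines.
\end{prop}

\proof
Assume that $G=G_1$ is not empty. Let $C$ be a component of $G$ whose multiplicity $\mu$ in $F$ is minimal, and write $G=CG'$ and $\iota=\ip{C}{G'}\ge0$. From $\ip CF=0$ we get $\ip CC\le-\iota$.

Let $p\in\X\cap C$, $c_p=\mult_pC$ and $g_p=\mult_pG$. Then $n_p\ge5g_p$, so $\kappa_p\ge4$ by Lemma \ref{flat}. By \eqref{delta}, the germ
$$\Delta G/F=QG\,\theta F/F-G\,\theta Q$$
has order $n_p+\kappa_p+g_p$ at $p$. On $C$ it coincides with $\mu QG'\,\theta C$. We have $(C\cdot Q)_p=c_pn_p$ and $(C\cdot G')_p=c_p(g_p-c_p)+\iota_p$, where $\iota_p$ is the part of $\iota$ lying over $p$. Therefore
$$(C\cdot\theta C)_p\ge c_p(\kappa_p+c_p)-\iota_p.$$

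For a branch of $C$, let $\alpha$ be its multiplicity and $\beta$ its intersection number with its tangent line. On $C$ one has $\theta C\cdot dx/C_y=y\,dx-x\,dy$. The right hand side has order $\alpha+\beta-1$ on a branch at $p$. The poles of $dx/C_y$ on these branches have total order $2\delta(C,p)=c_p(c_p-1)+2\delta_p$, where $\delta_p$ is the sum of the delta invariants of $\tilde C$ over $p$. There are at most $c_p$ branches at $p$, so
$$\sum_{\text{branches at }p}(\alpha+\beta-3)\ge c_p(\kappa_p-1)-\iota_p-2\delta_p\ge3c_p-\iota_p-2\delta_p.$$

By Pl\"ucker's formula, the sum of the non-negative numbers $\alpha+\beta-3$ over all the branches of $C$ is $3\deg C+3(2g(C)-2)$, with $g(C)$ the geometric genus. If $\delta$ is the total delta invariant of $\tilde C$, adjunction gives
$$2g(C)-2=\ip CC+\sum_pc_p-3\deg C-2\delta.$$
Comparing, we get $6\deg C+4\delta\le3\ip CC+\iota\le0$, a contradiction.
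\endproof

\section{Wronskian inequalities along a line} \label{sec:three}

In sections 3--5 we assume that $F$ is also a product of linear forms, and we call $\CC$ a {\it multinet pencil}, cf.\ \cite{FY}. Lemma \ref{flat} then gives $\kappa_p\ge n_p$. Two distinct lines of $F$ are {\it adjacent} if they meet outside $\X$. Let $\nu$ be the number of distinct lines of $P+Q$, and $\nu_p$ the number of those passing through $p$.

Fix a line $L$ of $F$, of multiplicity $\mu$, containing $k$ base points. Let $w$ be the total multiplicity of the lines adjacent to $L$. Let $Y$ be the set of points where they meet $L$, and for $s\in Y$ let $\mu_s$ be the total multiplicity of those passing through $s$. Sums over $p\in L$ are taken over base points.

\begin{lem} \label{basic}
\noindent (i) $\sum_{p\in L}n_p=d$, $k\ge2$, $k\mu\le d$ and $w=(k-1)\mu$.

\noindent (ii) $\sum_{p\in L}\nu_p=\nu$, and $\mu<\nu_p\le2n_p$ for $p\in L\cap\X$.

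\noindent (iii) $n_p\le d/2$ for all $p\in\X$.
\end{lem}

\proof
Claim (i) follows from $\ip LF=0$, $\ip LL=1-k$ and $\mu\le n_p<d$. In (ii) only the bound $\mu<\nu_p$ needs a proof. The function $f_p$ has degree $n_p$ on the $\PP^1$ of lines through $p$, and ramification index $\mu$ at $L$. The Riemann--Hurwitz formula gives $2n_p-2\ge(2n_p-\nu_p)+(\mu-1)$.

For (iii), take a line of $Q$ avoiding $p$. The lines of $P+F$ through $p$ cut it in distinct base points $q$, and each of them has multiplicity at most the corresponding $n_q$. Hence $2n_p\le d$.
\endproof

Choose affine coordinates $(x,z)$ such that $L$ is given by $z=0$ and its point at infinity is not in $\X\cup Y$. Let $x_p$ be the coordinate of $p\in L\cap\X$, and let $g(x)$ be the restriction of $F/(z^\mu Q)$ to $L$. It has a pole of order $\mu$ at each $x_p$, a zero of order $\mu_s$ at each $s\in Y$, a zero of order $\mu$ at infinity, and no other zeros or poles.

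\begin{lem} \label{gfun}
There are non-zero constants $c_p$ such that
$$g=\sum_{p\in L}c_p(x-x_p)^{-\mu},$$
and $g=c_p(x-x_p)^{-\mu}\big(1+O((x-x_p)^{\kappa_p})\big)$ near $x_p$.
\end{lem}

\proof
Each line of $P+Q$ meets $L$ in a base point. If we scale each $f_p$ to be $1$ on $L$, we therefore have $f=\prod_{p\in L}f_p$, and $f_p$ is a function of $z/(x-x_p)$. Since $g$ is the coefficient of $z^\mu$ in $\log f$, the first formula follows. The difference $g-c_p(x-x_p)^{-\mu}$ is the coefficient of $z^\mu$ in $\log u_p$, so it vanishes to order at least $\kappa_p-\mu$ at $x_p$.
\endproof

\begin{prop} \label{wr}
Let $2\le r\le k$ be an integer and let $\gamma\in\{1,1/2\}$. For $s\in Y$ set $\epsilon_s=\max(\gamma\mu_s-r+1,0)$ if $\gamma\mu_s\in\Z$, and $\epsilon_s=\gamma\mu_s-r+1$ otherwise. Then
$$(r-1)\sum_{p\in L}\kappa_p+r\sum_{s\in Y}\epsilon_s\le r(k-1)(\gamma\mu+r-1)-r(r-1).$$
\end{prop}

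\proof
Set $a=\gamma\mu$, $j=a+r-1$ and $y=g^\gamma$. For a polynomial $h$ of degree less than $r$, consider the operator
$$\Theta_h=(-1)^{r-1}\sum_{i=0}^{r-1}\frac{h^{(i)}(x)}{i!\,(a)_{r-1-i}}\,\partial_x^{\,r-1-i},\qquad (a)_n=a(a+1)\cdots(a+n-1).$$
Taylor's formula for $h$ gives
\begin{equation} \label{taylor}
\Theta_h(x-t)^{-a}=h(t)(x-t)^{-j}.
\end{equation}
By Lemma \ref{gfun}, the coefficient of $(x-x_p)^{-j}$ in $\Theta_hy$ is a non-zero multiple of $h(x_p)$. As $r\le k$, the functions $\Theta_hy$ form a space of dimension $r$. Their Wronskian $\Omega$ is thus the product of $y^r$ and a non-zero rational function. In particular, the sum of its orders at the finite points equals its degree at infinity. We estimate these by using, at each point, a basis with distinct orders.

At $x_p$, all the functions have order at least $-j$. If $h(x_p)=0$, then $\Theta_h$ kills $(x-x_p)^{-a}$ and its leading coefficient vanishes at $x_p$, so $\Theta_hy$ has order at least $-j+\kappa_p+1$. Hence $\Omega$ has order at least $-rj+(r-1)\kappa_p$.

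At $s\in Y$, all the functions have order at least $\epsilon_s$, so $\Omega$ has order at least $r\epsilon_s$. At the other finite points $\Omega$ is holomorphic.

At infinity, $y$ is a series in the powers $x^{-a-n}$, $n\ge0$. The coefficient of $t^n$ in \eqref{taylor} shows that $\Theta_hx^{-a-n}=O(x^{-j})$. So $\Theta_hy=O(x^{-j})$, and $\Omega$ has degree at most $-rj-r(r-1)$. Adding up gives the inequality.
\endproof

\begin{cor} \label{cons}
\noindent (i) $d\le2|Y|+2k-4$, and hence $w>d/4$.

\noindent (ii) If $\mu\ge20$, then $P,Q,F$ are the only special fibers of $\CC$.

\noindent (iii) Let $K\ge2$ be an integer with $k\ge K$ and $\mu\ge K^2$. Then $n_p\le3d/K$ for all $p\in L\cap\X$, and the lines of $F$ of multiplicity at least $K^2$ have total multiplicity at most $3d/K$.

\noindent (iv) If $k\ge3$ and $\mu\ge36$, then $F$ has at least $d/24$ lines of multiplicity one.
\end{cor}

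\proof
Recall that $\sum_{p\in L}\kappa_p\ge d$ and $\sum_s\mu_s=w$.

(i) Take $\gamma=1$ and $r=2$. For the second claim use $|Y|\le w$ and $k-1\le w$.

(ii) A fourth special fiber has $\mult_pG_t\le n_p/2$, so Lemma \ref{flat} gives $\sum_{p\in L}\kappa_p\ge3d/2\ge3k\mu/2$. Take $\gamma=1$ and $r=\min(k,5)$. If $k\ge5$ we get $6k\mu<5k(\mu+4)$, that is $\mu<20$. If $k\le4$ we get $\mu\le2(k-2)$.

(iii) Take $\gamma=1$ and $r=K$. The right hand side is at most $Kw+K^2k\le Kw+d$, so
$$(d-w)+\sum_s\epsilon_s\le2d/K.$$
Let $w'$ be the total multiplicity of the lines adjacent to $L$ of multiplicity at least $K^2$. Then $\sum\epsilon_s\ge w'(1-1/K)\ge w'-d/K$, and so $(d-w)+w'\le3d/K$. This proves both claims, since $d-w$ is the total multiplicity of $L$ and of the lines of $F$ meeting $L$ at base points.

(iv) Let $y_i$ be the number of $s\in Y$ with $\mu_s=i$. With $\gamma=1/2$ and $r=3$ we get
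$$2d-\tfrac92y_1-\tfrac32y_3\le\tfrac32d+6k.$$
By (i), $\sum_s(\mu_s-2)\le d-2|Y|\le2k$, so $y_3\le y_1+2k$. Thus $d/2\le6y_1+9k$. Since $k\le d/36$, we get $y_1\ge d/24$.
\endproof

\section{Multiple lines with few base points} \label{sec:four}

We use two incidence bounds. The first is the complex Szemer\'edi--Trotter theorem of C. T\'oth \cite{T} and J. Zahl \cite{Za}. The second is a special case of the main theorem of \cite{SSZ}.

\begin{thm} \label{ST}
\noindent (i) There is a constant $C_0$ such that, given $n$ lines in $\PP^2$ and $t\ge2$, at most $C_0(n^2/t^3+n/t)$ points lie on $t$ or more of the lines. The dual statement holds as well.

\noindent (ii) Given $n$ points in $\C^2$ and $n'$ algebraic curves of degree at most two, any two of which meet in at most two points, the number of incidences is $O_\epsilon(n^{3/5+\epsilon}n'^{\,4/5}+n+n')$ for every $\epsilon>0$.
\end{thm}

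\begin{prop} \label{few}
For every $K$ there is an integer $N(K)$ such that, in any multinet pencil, a line $L$ of $F$ with $3\le k\le K$ base points has multiplicity $\mu<N(K)$.
\end{prop}

\proof
We assume that $\mu$ is large. The constants implied by $\ll$ and $\gg$ depend only on $K$. By Corollary \ref{cons}(i) we have $d\ll\mu$. By Lemma \ref{gfun} and the Vandermonde determinant, $g,g',\dots,g^{(k-1)}$ have no common finite zero. So $\mu_s\le k-1$ for all $s$, and $|Y|\ge\mu$. For each $s\in Y$ choose a line $L_s\ne L$ of $F$ through $s$.

Take now $L$ as the line at infinity. For $p\in L\cap\X$, the lines of $P+Q$ through $p$ have equations $\lambda_p=v$, where $\lambda_p$ is a linear form on $\C^2$ and $v$ runs through a set $S_p$. By Lemma \ref{basic}(ii), $\mu<|S_p|\ll\mu$.

For $v\in S_p$, the point of $L_s$ where $\lambda_p=v$ is a base point. It therefore lies on a second line of $P+Q$, which meets $L$ at a base point $q\ne p$. So for each $s$ and $p$ there is some $q=q(s,p)$ which occurs for $\gg\mu$ values $v$. The function $q(s,\cdot)$ is the same for all $s$ in a subset $Y'\subset Y$ with $\mu\ll|Y'|\ll\mu$. Fix $p$ and $q=q(s,p)$. Since $k\ge3$, we can also fix $p'\notin\{p,q\}$, and we set $q'=q(s,p')$.

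The ratios $\sigma=\lambda_q/\lambda_p$ and $\sigma'=\lambda_{q'}/\lambda_{p'}$ are projective coordinates on $L$. On $L_s$ we have $\lambda_q=\tau_s(\lambda_p)$, where $\tau_s$ is an affine map of slope $\sigma(s)$. Set $A_s=S_p\cap\tau_s^{-1}(S_q)$, and define $A_s'\subset S_{p'}$ in the same way. For $s\in Y'$ both sets have $\gg\mu$ elements. By the Cauchy--Schwarz inequality,
$$\sum_{s,t\in Y'}|A_s\cap A_t|\,|A'_s\cap A'_t|\ge\frac{\big(\sum_{s\in Y'}|A_s||A_s'|\big)^2}{|S_p||S_{p'}|}\gg\mu^4.$$
Hence for $\gg\mu^2$ pairs $(s,t)$, which we call good, both intersections have $\gg\mu$ elements.

For a good pair, the graph of $\tau_s\tau_t^{-1}$ contains $\gg\mu$ points of $S_q\times S_q$. By Theorem \ref{ST}(i) there are $\ll\mu$ such lines. So $\sigma(s)/\sigma(t)$ belongs to a fixed set $\Lambda$ with $|\Lambda|\ll\mu$. Likewise $\sigma'(s)/\sigma'(t)\in\Lambda'$ with $|\Lambda'|\ll\mu$.

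For $t,t'\in Y'$, consider the M\"obius transformation
$$\sigma(s)/\sigma(t)\mapsto\sigma'(s)/\sigma'(t'),\qquad s\in L.$$
Its pole is $\sigma(p')/\sigma(t)$, and $\sigma(p')\in\C^*$. So the transformation determines $t$, and then $t'$. We get $\ll\mu^2$ distinct graphs. There are $\gg\mu^3$ triples $(s,t,t')$ with $(s,t)$ and $(s,t')$ good, and they give distinct incidences between these graphs and $\Lambda\times\Lambda'$. But Theorem \ref{ST}(ii) allows only $O(\mu^{14/5+2\epsilon})$ incidences. Taking $\epsilon=1/20$, we conclude that $\mu$ is bounded.
\endproof

\section{An isoperimetric inequality for multinets} \label{sec:five}

If $F=U+V$, where $U$ and $V$ are effective and have no common component, then $\ip UV$ counts, with multiplicities, the adjacent pairs formed by a line of $U$ and a line of $V$. It is positive when $U,V\ne0$, because $\tilde F$ is connected. We need a much stronger statement.

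\begin{thm} \label{exp}
There is an absolute constant $\eta>0$ such that
$$\ip UV\ge\eta\,\deg U\deg V$$
for every multinet pencil and every such decomposition of $F$.
\end{thm}

The local ingredient of the proof is the following. The root measure of a binary form is the probability measure on $\PP^1$ defined by its roots, counted with multiplicities.

\begin{lem} \label{loc}
Consider a sequence of triples of non-zero binary forms $A_1,A_2,A_3=A_1-A_2$, of a common degree $n\ge2$ which may vary. Assume that their root measures converge to $\delta_0$, $\delta_\infty$ and $\alpha\delta_c+(1-\alpha)\delta_{c'}$ respectively, where $0<\alpha<1$. Then either $c=c'\in\{0,\infty\}$, or $c'=-c\in\C^*$.
\end{lem}

\proof
We pass to subsequences freely. Suppose first that $n$ is constant. Then the span of $A_1,A_2$ converges to that of $z^n,1$. So $\{c,c'\}$ is the root set of a non-zero form $sz^n+t$ of degree $n$. Either $st=0$ or $n=2$, and these are the two cases in the statement.

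Suppose now that $n\to\infty$. On unit vectors, $\frac1n\log|A_i|$ is a constant $b_i$ plus the potential of the root measure, for the kernel given by the logarithm of the chordal distance. The potentials converge in $L^1$, and we may assume that they converge almost everywhere. Scale the triples so that $\max b_i=0$, and assume that each $b_i$ converges in $[-\infty,0]$. After subtracting the potential of $\delta_\infty$, the three limits are
$$a_1+\log|z|,\qquad a_2,\qquad a_3+\alpha\log|z-c|+(1-\alpha)\log|z-c'|.$$
Here $a_i\in[-\infty,\infty)$, not all $a_i$ are $-\infty$, and a term is omitted if $c$ or $c'$ is $\infty$.

By the triangle inequality, each limit is at most the maximum of the other two. So $a_1,a_2$ are not both $-\infty$, and the first two limits differ almost everywhere. The third is then equal to their maximum. Since it is smooth outside $\{c,c'\}$, one of $a_1,a_2$ is $-\infty$. This forces $c=c'\in\{0,\infty\}$.
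\endproof

\proof[Proof of Theorem \ref{exp}]
Assume that $\ip UV/(\deg U\deg V)\to0$ along a sequence of pencils, with $0<\deg U\le\deg V$. Corollary \ref{cons}(i) gives $\ip UV\ge\deg U\,(d/4-\deg U)$. So we may assume that $\deg U/d\to\alpha\in[1/4,1/2]$.

\medskip

\noindent{\bf Step 1. Four almost independent lines.} Dividing $P,Q,U,V$ by their degrees, we get probability measures $\beta_1,\dots,\beta_4$ on the set of lines. For $p\in\X$, let $x_i(p)$ be the $\beta_i$-mass of the lines through $p$. Then $x_1=x_2=x$, where $x(p)=n_p/d$. By \eqref{ip} and the equality $\ip UU=-\ip UV$,
$$\sum_px^2=\sum_pxx_3=1,\qquad\sum_px_3^2=1+\frac{\ip UV}{(\deg U)^2},$$
and similarly for $x_4$. Hence $\sum_p(x_i-x)^2\to0$ for all $i$.

Choose $p\in\X$ at random, with probability $x(p)^2$. Given $p$, choose eight independent lines $L_i,L_i^*$, $1\le i\le4$, where $L_i$ and $L_i^*$ follow the law $\beta_i$ conditioned on passing through $p$. If $x_i(p)=0$, take any fixed line through $p$.

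For $i\ne j$, the pairs of lines meeting at $p$ have $\beta_i\otimes\beta_j$-mass $x_i(p)x_j(p)$. The pairs meeting outside $\X$ have mass $0$ or $\ip UV/(\deg U\deg V)$. Since $\sum_p|x_ix_j-x^2|\to0$, the law of $(L_i,L_j)$ differs from $\beta_i\otimes\beta_j$ by $o(1)$ in total variation.

\medskip

\noindent{\bf Step 2. Passing to the limit.} Regard $\beta=\frac14\sum\beta_i$ as a measure on the dual plane. Each point has mass at most $1/4$. Each line has mass at most $1/2+o(1)$: for a line dual to a base point this follows from Lemma \ref{basic}(iii), and any other line meets the supports of at most two of the $\beta_i$.

These masses are less than $1/3$ and $2/3$ respectively, so $\beta$ is a stable weighted configuration for $SL_3(\C)$. By the Kempf--Ness theorem \cite{KN}, there is a Hermitian metric on the space of linear forms such that
$$\int\pi\,d\beta=I/3,$$
where $\pi$ is the orthogonal projection onto an equation of the line. We identify this Hermitian space with the standard $\C^3$.

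Let $\pi_i,\pi_i^*$ be the projections attached to $L_i,L_i^*$, and let $\Pi$ be the projection onto the forms vanishing at $p$. Pass to a weak limit of their joint law. In the limit, the image of each $\pi_i$ lies in that of $\Pi$, the $\pi_i$ are pairwise independent, and the means $S_i=\EE\pi_i$ add up to $4I/3$. For the Hilbert--Schmidt norm we get
$$\EE\Big\|\sum_i\pi_i-2\Pi\Big\|^2=\sum_{i\ne j}\tr(S_iS_j)-4=-\sum_i\|S_i-I/3\|^2.$$
Hence $S_i=I/3$, and $\sum\pi_i=2\Pi$ almost surely. The same holds if one $\pi_i$ is replaced by $\pi_i^*$, so $\pi_i=\pi_i^*$ almost surely.

\medskip

\noindent{\bf Step 3. The support of the limit.} Fix a point $(\Pi,\pi_1,\dots,\pi_4)$ in the support of the limit law. Identify the projective line of the image of $\Pi$ with the unit sphere in $\R^3$. The $\pi_i$ become unit vectors $v_i$ with
$$\sum_iv_i=0,\qquad c_{ij}:=\tr(\pi_i\pi_j)=1-|v_i-v_j|^2/4.$$
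We claim that
\begin{equation} \label{two}
(c_{12},c_{34},c_{13})=(1,1,0)\quad\text{or}\quad(0,0,1/2).
\end{equation}
If $v_1=v_2$, then $v_3=v_4=-v_1$, which is the first case. Assume $v_1\ne v_2$.

Along the sequence, every neighborhood of our point has probability bounded away from zero, while $\EE\|\pi_i-\pi_i^*\|^2$ and $\EE(x_i/x-1)^2$ tend to zero. So along a subsequence we can select base points $p$ whose projections tend to $\Pi$, for which the conditional laws of the $L_i$ tend to the Dirac masses at the $\pi_i$, and $x_i(p)/x(p)\to1$. After unitary transformations tending to the identity, all these points have projection $\Pi$.

Both $U$ and $V$ pass through $p$, so $n_p\ge2$. The tangent cones of $P,Q,F$ at $p$ are binary forms, the third being the difference of the other two. Their root measures tend to $\delta_{v_1}$, $\delta_{v_2}$ and $\alpha\delta_{v_3}+(1-\alpha)\delta_{v_4}$. The case $v_3=v_4\in\{v_1,v_2\}$ contradicts $\sum v_i=0$. By Lemma \ref{loc}, the pairs $\{v_1,v_2\}$ and $\{v_3,v_4\}$ are therefore harmonic, and so
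$$|v_1-v_2||v_3-v_4|=2|v_1-v_3||v_2-v_4|=2|v_1-v_4||v_2-v_3|.$$
Since $\sum v_i=0$, the two distances in each product are equal, and $\sum_j|v_1-v_j|^2=8$. Thus $|v_1-v_2|^2=|v_3-v_4|^2=4$ and $|v_1-v_3|^2=2$. This proves \eqref{two}.

\medskip

\noindent{\bf Step 4. The contradiction.} By independence and \eqref{two}, a point in the support of $\pi_1$ and a point in the support of $\pi_2$ are always equal or orthogonal. As $S_1=S_2=I/3$, each point of either support is an atom of mass $1/3$ for the other law. So both laws are uniform on one orthonormal basis. In the same way, $\pi_3$ is uniform on an orthonormal basis.

By the independence of $\pi_1,\pi_3$ and \eqref{two}, the unitary matrix relating these two bases has entries of squared modulus $0$ or $1/2$. It has then exactly one zero in each row and each column. Two of its rows share exactly one non-zero position, so they are not orthogonal, a contradiction.
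\endproof

\section{On the translated components of large order} \label{sec:six}

\subsection{The group $T(f)$}

Let $f:M\to S=\PP^1\setminus B$ be surjective with connected generic fiber, where $|B|\ge2$. Recall from \cite{D1} that $T(f)$ is the kernel of $H_1(M)\to H_1(S)$ modulo the image of the homology of the generic fiber. Its dual is the group of characters trivial on the generic fiber, modulo $f^*(\T(S))$. The multiplicity $m_c$ of the fiber over $c\in S$ is the g.c.d.\ of the multiplicities of its components in $M$. We use the following results of Arapura \cite{A} and Dimca \cite[Theorem 3.6 and section 5]{D2}; see also \cite{ACM}.

\begin{thm} \label{known}
\noindent (i) Every positive dimensional component of $\V_1(M)$ equals $\rho\cdot f^*(\T(S))$ for some $f$ as above and some $\rho$ trivial on the generic fiber of $f$.

\noindent (ii) $T(f)\simeq\bigoplus_{c\in S}\Z/m_c\Z$.

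\noindent (iii) If $S=\C^*$, and $\rho\notin f^*(\T(S))$ is trivial on the generic fiber, then $\rho\cdot f^*(\T(S))$ is a component of $\V_1(M)$.
\end{thm}

\subsection{Truncated multinets}

Let $P,Q,R$ be non-zero effective divisors supported on pairwise disjoint subsets of $\A$. We write $P(L)$ for the multiplicity of a line $L$ in $P$, and so on. Set $\X=P\cap Q$, and define $\nu$, $\nu_p$ and the numerical pairing \eqref{ip} as before. All of these depend only on the intersection lattice and the multiplicities.

Suppose that $\ip RL\le0$ for all lines $L$ of $R$. The effective divisors which have the same support as $R$ and satisfy these inequalities form a set closed under taking minima. We denote its least element by $Z$; it is Artin's fundamental cycle of the support of $\tilde R$. Clearly $Z\le R$.

\begin{definition} \label{trunc}
Let $m\ge2$. The triple $(P,Q,R)$ is a {\it truncated $m$-multinet} on $\A$ if the following hold.

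\begin{enumerate}
\item $P$ and $Q$ have the same degree $d$ and the same multiplicity $n_p$ at each $p\in\X$, and no other effective divisor supported on $\A$ has this degree and these multiplicities.

\item $P\setminus\X$ and $Q\setminus\X$ are connected, the multiplicities of the lines in $P+Q$ have g.c.d.\ $1$, and $R$ meets $P$ only in $\X$.

\item The integers $e=d-\deg R$ and $e_p=n_p-\mult_pR$, $p\in\X$, are non-negative and divisible by $m$.

\item One of the following holds.

\noindent (a) $R\setminus\X$ is connected, $\ip RL\le0$ for all lines $L$ of $R$, and
$$2\sum_{p\in\Sigma}\nu_p^2\le\nu^2,\qquad\text{where }\Sigma=\{p\in\X~|~\mult_pZ<n_p\}.$$

\noindent (b) $e_p=e$ at two points of $\X$, and $e_p=0$ at all the others.
\end{enumerate}
\end{definition}

\begin{thm} \label{suff}
Let $(P,Q,R)$ be a truncated $m$-multinet on $\A$. Then $f=P/Q:M\to\C^*$ is surjective, has connected generic fiber, and has a fiber of multiplicity divisible by $m$. With $\zeta=\exp(2\pi i/m)$, the sets
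\begin{equation} \label{Wj}
W_j=\Big\{\big(\zeta^{\,j(R(L)-Q(L))}\,t^{\,P(L)-Q(L)}\big)_{L\in\A}~\Big|~t\in\C^*\Big\},\qquad0<j<m,
\end{equation}
are distinct components of $\V_1(M)$, and $W_j$ has order $m/\gcd(j,m)$.
\end{thm}

\proof
By (1), $f$ lifts to a morphism on the blow-up $X$ of $\X$, whose fibers are the strict transforms of the members of the pencil. By (2), the finite part $\PP^1\to\PP^1$ of its Stein factorization has only one point over $0$ and only one over $\infty$. Its degree then divides all the multiplicities in $P+Q$, so it is $1$. Hence the fibers are connected, and the pencil is the complete linear system $|\tilde P|$. By (1), no third member is supported on $\A$, so $f$ maps $M$ onto $\C^*$.

We claim that some member $F\ne P,Q$ satisfies $F\equiv R$ modulo $m$, as divisors. In case (b), let $L_0$ be the line through the two points. Then $R+eL_0$ has degree $d$ and multiplicity at least $n_p$ at each $p\in\X$, so it is the required member.

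In case (a), $\tilde R$ is connected and disjoint from $\tilde P$. So the support of $R$ lies in a single member $F$. The part of $F$ supported on $R$ has non-positive pairing with every line of $R$, hence $F\ge Z$. Let $\Gamma$ be the reduced union of the curves whose coefficient in $F-R$ is not divisible by $m$. Set $b=\deg\Gamma$ and $b_p=\mult_p\Gamma$.

The effective divisors $F-Z$ and $R-Z$ avoid the points of $\X\setminus\Sigma$, so $b_p=0$ at these points. Since $\mult_p(F-R)=e_p$ is divisible by $m$, no $b_p$ equals $1$. As $\Gamma$ is reduced, this gives
$$\sum_{p\in\Sigma}b_p^2\le2\sum_{p\in\Sigma}b_p(b_p-1)\le2b(b-1).$$
Moreover $\ip\Gamma L=0$ for each of the $\nu$ lines $L$ of $P+Q$, and so $\sum_{p\in\Sigma}b_p\nu_p=b\nu$. The Cauchy--Schwarz inequality and (a) yield $b^2\nu^2\le b(b-1)\nu^2$. Thus $b=0$, which proves the claim.

Scale $P$ so that $F=P-Q$. The fiber of $f$ over $1$ then has multiplicity divisible by $m$. Let $\ell$ be an equation of a line of $\A$, and consider the unit $v=R\ell^e/Q$ on $M$. The monodromy of $v^{1/m}$ is the character $\rho=(\zeta^{R(L)-Q(L)})_L$. By the claim, $v/(f-1)$ is the $m$-th power of a rational function. So $\rho$ is trivial on the generic fiber.

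Suppose that $\rho^j=(t^{P(L)-Q(L)})_L$. By (2), $t=\zeta^s$ for some $s$. Then $v^jf^{-s}$, and hence $(f-1)^jf^{-s}$, is an $m$-th power in $\C(\PP^2)$. Since $\C(f)$ is algebraically closed in $\C(\PP^2)$, this forces $m\,|\,j$. So $\rho$ has order $m$ modulo $f^*(\T(\C^*))$, and Theorem \ref{known}(iii) completes the proof.
\endproof

For large multiplicities the converse holds.

\begin{thm} \label{nec}
There is an absolute constant $N_0$ with the following property. Let $f:M\to S=\PP^1\setminus B$ be surjective with connected generic fiber, where $0,\infty\in B$, and write $f=P/Q$ in lowest terms. If $f$ has a fiber of multiplicity $m\ge N_0$, then $S=\C^*$, $T(f)\simeq\Z/m\Z$, and there is a truncated $m$-multinet $(P,Q,R)$ on $\A$. The components of $\V_1(M)$ associated to $f$ are exactly the sets \eqref{Wj}.
\end{thm}

\proof
Let $C_0$ and $\eta$ be the constants in Theorems \ref{ST} and \ref{exp}. Choose an integer $K_1\ge\max(3,400C_0)$. Then choose an integer $K_2\ge12K_1$ such that $\epsilon=3/K_2$ satisfies
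\begin{equation} \label{const}
\epsilon<\eta\,(1/4-\epsilon),\qquad96\sqrt\epsilon/\eta\le1/K_1^2.
\end{equation}
Set $N_0=\max(K_2^3,N(K_2))$, with $N(K_2)$ as in Proposition \ref{few}.

Since $f$ is a unit on $M$, the divisors $P$ and $Q$ are supported on $\A$. We may assume that the multiple fiber is given by $F=P-Q$. Write $F=R+H$, where $R$ is the part supported on $\A$. Then $H\ne0$ and all its multiplicities are divisible by $m$. By Proposition \ref{lines} we have a multinet pencil.

Fix a line $L$ of $H$, of multiplicity $\mu\ge N_0$. By Corollary \ref{cons}(ii) there is no fourth special fiber. So $B=\{0,\infty\}$ and there is no other multiple fiber, whence $T(f)\simeq\Z/m\Z$. Conditions (1)--(3) of Definition \ref{trunc} follow from this, from Lemma \ref{flat} and from the connectedness of the fibers. It remains to prove that $R\ne0$ and that (4) holds, since the last assertion then follows from Theorem \ref{suff}. Let $k$ be the number of base points on $L$. By Proposition \ref{few}, either $k=2$ or $k>K_2$.

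\medskip

\noindent{\bf Case 1.} $k=2$. Lemma \ref{basic}(i) and Corollary \ref{cons}(i) give $2\mu\le d\le2|Y|\le2w=2\mu$. So $F$ is the sum of $\mu L$ and of $\mu$ lines of multiplicity one. Thus $H=\mu L$, $R\ne0$, and (b) holds.

\medskip

\noindent{\bf Case 2.} $k>K_2$. By Corollary \ref{cons}(iii), $e=\deg H\le\epsilon d$, so $R\ne0$. Moreover every line of $F$ has multiplicity at most $\epsilon d$: for multiplicities at least $K_2^2$ this is part of the same statement, and for the others it follows from $d\ge K_2^3$. We check (a).

Suppose that $\tilde R$ is disconnected. By Corollary \ref{cons}(i), each of its connected components has degree greater than $d/4-e$. Let $U$ be one of them and $V=F-U$. Then $\deg V>d/4-e$, and $\ip UV=\ip UH\le e\deg U$. This contradicts Theorem \ref{exp} and \eqref{const}. So $R\setminus\X$ is connected.

For a line $L'$ of $R$ we have $\ip R{L'}=-\ip H{L'}\le0$, so $Z$ is defined. Write $F=\sum\mu_iL_i$ and $Z=\sum\phi_i\mu_iL_i$, with $0\le\phi_i\le1$. Let $i\sim j$ denote an unordered adjacent pair. Since $\ip F{L_i}=0$ for all $i$, we have
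$$\sum_{i\sim j}\mu_i\mu_j(\phi_i-\phi_j)^2=-\ip ZZ\le-\ip ZR=\ip ZH\le\epsilon d^2.$$
By Corollary \ref{cons}(iv), at least $d/24$ lines have $\mu_i=1$. They belong to $R$, so they have $\phi_i=1$. We apply Theorem \ref{exp} to the level sets $\{\phi_i\le t\}$ and integrate over $t$. Together with the Cauchy--Schwarz inequality, this gives
$$\sqrt\epsilon\,d^2\ge\sum_{i\sim j}\mu_i\mu_j|\phi_i-\phi_j|\ge\eta\sum_{i<j}\mu_i\mu_j|\phi_i-\phi_j|\ge\eta\,\frac d{24}\,(d-\deg Z).$$

Let $L_i$ be a line of $R$, and let $w_i>d/4$ be the total multiplicity of the lines adjacent to it. The inequality $\ip Z{L_i}\le0$ reads
$$\phi_iw_i\ge\sum_{j:\,j\sim i}\phi_j\mu_j,$$
and the right hand side is at least $w_i-(d-\deg Z)$. Hence $1-\phi_i\le96\sqrt\epsilon/\eta\le1/K_1^2$. Since $\phi_i\mu_i$ is an integer, $\phi_i<1$ implies $\mu_i\ge K_1^2$. The lines of $H$ satisfy this bound as well.

Now let $p\in\Sigma$. It lies on a line $L_i$ of $F-Z$, so $K_1^2\le\mu_i\le\epsilon d$. This line has more than $w_i/\mu_i>1/(4\epsilon)\ge K_1$ base points. Corollary \ref{cons}(iii) gives $n_p\le3d/K_1$. By Lemma \ref{basic}(ii) we have $\nu>k\mu>d/4$, and
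$$K_1^2<\nu_p\le24\nu/K_1.$$
Group the points of $\Sigma$ according to the intervals $t\le\nu_p<2t$, where $t=2^aK_1^2\le24\nu/K_1$ and $a\ge0$. Theorem \ref{ST}(i) gives
$$\sum_{p\in\Sigma}\nu_p^2\le4C_0\sum_t\Big(\frac{\nu^2}t+\nu t\Big)\le\frac{200\,C_0}{K_1}\,\nu^2\le\frac{\nu^2}2.$$
This proves (a).
\endproof

\proof[Proof of Theorem \ref{main}]
Take $N=N_0!$, and identify $\T(M)$ with $\T(M')$ through the bijection between the lines. Let $W=\rho\cdot f^*(\T(S))$ be a positive dimensional component of order at least $N$. By Theorem \ref{known}(i) and (ii), its order divides the l.c.m.\ of the multiplicities $m_c$, so one of them is at least $N_0$. By Theorem \ref{nec}, $W$ is one of the sets \eqref{Wj} for a truncated $m$-multinet on $\A$.

The lattice isomorphism carries this structure to a truncated $m$-multinet on $\A'$. By Theorem \ref{suff}, the image of $W$ is a component of $\V_1(M')$ of the same order. Exchanging $\A$ and $\A'$ finishes the proof.
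\endproof

\begin{cor} \label{group}
Let $f$ be as in Theorem \ref{nec}, and let $\A'$ have the same intersection lattice as $\A$. Let $f'$ be the function on $M'$ given by the same exponents as $f$. Then $T(f')\simeq T(f)$.
\end{cor}

\proof
By Theorems \ref{nec} and \ref{suff}, $f'$ has a fiber whose multiplicity $m'$ is divisible by $m$, and then $T(f')\simeq\Z/m'\Z$. By symmetry, $m'$ divides $m$.
\endproof

\begin{rk}
Theorem \ref{main} holds, with the same $N$, for hyperplane arrangements in any projective space. Indeed, a generic plane section preserves both the fundamental group of the complement and the flats of codimension at most two.
\end{rk}

\begin{ex} (Type (b))
For $a\ne b$ in $\C$, set
$$P=(x^m-az^m)(y^m-bz^m),\qquad Q=(x^m-bz^m)(y^m-az^m),$$
and $R=x^m-y^m$. Then $P-Q=(a-b)z^mR$, and $(P,Q,R)$ is a truncated $m$-multinet on the arrangement $PQR=0$. The two distinguished points are $(1:0:0)$ and $(0:1:0)$. For $a=0$, formula \eqref{Wj} gives the $m-1$ components found by Cohen \cite{C}. In particular, Theorem \ref{main} applies to components of arbitrarily large order.
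\end{ex}

\begin{ex} (Type (a))
For $n\ge2$, the forms
$$P=(x_1^n-x_3^n)(x_2^n-x_4^n),\qquad Q=(x_1^n-x_4^n)(x_2^n-x_3^n)$$
on $\PP^3$ satisfy $P-Q=(x_1^n-x_2^n)(x_3^n-x_4^n)$, see \cite{PY}. Restrict them to a generic plane through the line $L_0:x_1-x_2=x_3-x_4=0$, as in \cite{BY}. The third fiber becomes $R+2L_0$, where $R$ is reduced and $R\setminus\X$ is connected. Thus $Z=R$, and $\Sigma$ consists of the $n$ base points on $L_0$. Each of them has $\nu_p=4$, while $\nu=4n$. So we get a truncated $2$-multinet of type (a) on the arrangement $PQR=0$. By Theorem \ref{suff}, the corresponding component of order two is present for every realization of this lattice. We know no example with $m\ge3$ which is not of type (b).
\end{ex}

\end{document}
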